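\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\proj}{\downharpoonright}
\newcommand{\symb}{\mathop{\mathit{symb}}}
\newcommand{\ite}{\mathop{\mathit{ite}}}
\newcommand{\val}{\mathop{\mathit{val}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\title{Polynomial Interpolation for Proof Trees with Mixed Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Craig interpolants can be extracted from SMT proofs with mixed literals, but they may be exponentially larger than the proof. We compute quantifier-free interpolants in polynomial time from proof trees that resolve on arbitrary mixed inequalities. The method covers uninterpreted functions combined with linear arithmetic over the rationals or the integers. Pivots that are mixed equalities cost a factor exponential in their nesting depth. The interpolants use if-then-else terms and division by terms of finite range, and we show that neither can be dropped. As a consequence, branch-and-bound with general disjunctions (Stabbing Planes) has polynomial feasible interpolation. The previous bound was quasi-polynomial.
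\end{abstract}

\section{Introduction}

If the conjunction of two formulae $A$ and $B$ is unsatisfiable, a Craig interpolant explains this in their common vocabulary: it is implied by $A$ and contradicts $B$. Model checkers obtain interpolants from refutations produced by a solver. For propositional resolution, the algorithms of Pudl\'ak~\cite{pudlak} and McMillan~\cite{mcmillan} need only a constant number of connectives per resolution step.

An SMT solver also branches on literals of its own making. Such a literal is \emph{mixed} if it relates symbols local to $A$ to symbols local to $B$. Christ, Hoenicke, and Nutz~\cite{chn} showed that quantifier-free interpolants can still be extracted, without any restriction on these branches. They prove soundness but give no bound on the size. Their rule for a mixed inequality substitutes one partial interpolant into the other at many places, and over the integers it adds a case distinction whose length depends on the coefficients.

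In this paper, we show that mixed inequalities can be interpolated in polynomial time. Let $\Pi$ be a proof tree for the combination of uninterpreted functions with linear rational or integer arithmetic, and let $e$ be the largest number of mixed disequalities assumed on one of its paths. We compute a quantifier-free interpolant in time $(2^e|\Pi|)^{O(1)}$ (Theorem~\ref{thm:main}). The number and nesting of mixed inequalities, the coefficients, and the range of the variables are unrestricted. The interpolant is a DAG that may contain if-then-else terms and division by terms of finite range. Without either construct there are exponential lower bounds, already for $e=0$ (Theorem~\ref{thm:lower}). In particular, no scheme with the output language of~\cite{chn} is polynomial.

The main step is an algorithm that chooses values for the auxiliary variables of all mixed literals together (Theorem~\ref{thm:solve}). The interpolant is obtained by writing this algorithm down as a formula.

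\subsubsection*{Related Work.}

The scheme of~\cite{chn} was extended to tree interpolants~\cite{tree} and to arrays~\cite{arrays}; R\"ummer~\cite{survey} surveys the area. For integer arithmetic, the calculus of Brillout et al.~\cite{brillout} can produce interpolants exponential in the proof. Kroening et al.~\cite{klr} avoid this by restricting the solver. Griggio et al.~\cite{griggio} obtain compact interpolants for cutting-plane proofs by using the ceiling function.

In proof complexity, trees that branch on arbitrary integer inequalities are called Stabbing Planes proofs~\cite{sp}. They simulate Cutting Planes and are equivalent to the tree-like version of Kraj\'{\i}\v{c}ek's system R(CP)~\cite{krajicek}. Fleming et al.~\cite{fleming} give a quasi-polynomial simulation by Cutting Planes when the coefficients are small. The closest result to ours is due to Gl\"aser and Pfetsch~\cite{gp}. From a tree with $N$ leaves over $n$ variables with values in $\{0,1\}$, they construct an interpolating monotone real circuit of size $(nN)^{O(\log n)}$. They keep the tree and look for new right-hand sides of its branches by binary search. Our threshold systems are an abstract form of this search problem. We make the bound polynomial and admit unbounded variables and uninterpreted functions. Our circuits are not monotone, so they do not improve the proof-size lower bounds of~\cite{gp}.

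We borrow several ideas. Raising the weight of a small set that meets every solution goes back to Clarkson~\cite{clarkson}, and averaging new weights with old ones is known from online learning~\cite{mixing}. Nested binary search has also been improved upon for the query complexity of Tarski fixed points~\cite{tarski}, but we do not use those results. To handle unbounded values we use the decomposition of Frank and Tardos~\cite{ft}, which Fischer et al.~\cite{fps} carry out with additions and comparisons only. Our treatment of function symbols follows the certificate argument of Blum and Impagliazzo~\cite{bi}. The integer lower bound adapts a periodicity argument for quantifier elimination~\cite{haase}.

\section{Preliminaries}

\paragraph*{Logic, Theories, and Symbols.}
We fix $\D\in\{\Q,\Z\}$ and consider ground formulae. A term is an affine combination, with coefficients in $\D$, of \emph{applications} $f(t_1,\dots,t_k)$, $k\ge0$, of uninterpreted symbols. The atoms are $s\le t$ and $s=t$. We write $s>t$ for the negation of $s\le t$; over $\Z$ it is always read as $t+1\le s$. Predicates and uninterpreted sorts are added in Section~\ref{sec:sorts}.

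Let $A$ and $B$ be in conjunctive normal form, with sets of uninterpreted symbols $\symb(A)$ and $\symb(B)$. An \emph{$A$-term} or \emph{$A$-literal} uses only symbols from $\symb(A)$, and likewise for $B$. An expression is \emph{shared} if all its symbols lie in both sets. A literal is \emph{mixed} if it is neither an $A$-literal nor a $B$-literal. As in~\cite{chn}, every mixed atom can be written as $a\le b$ or $a=b$ with an $A$-term $a$ and a $B$-term $b$.

\paragraph*{Proof Trees.}
A proof tree $\Pi$ is a resolution tree that derives the empty clause from clauses of $A$, clauses of $B$, and theory lemmas. We accept as a theory lemma every clause whose negation, the \emph{conflict}, is unsatisfiable when all symbols are interpreted over $\Q$. This includes the congruence closure lemmas, Farkas lemmas, and theory combination clauses of~\cite{chn}. It also allows a complete Nelson--Oppen derivation~\cite{no} to be a single leaf.

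We read $\Pi$ from the root as a decision tree. At a step with pivot $\ell$, the edge to the premise containing $\lnot\ell$ \emph{assumes} $\ell$, and the other edge assumes $\lnot\ell$. The literals assumed on a path falsify the clause at its leaf. Conversely, such a decision tree yields a resolution tree with no more nodes. The \emph{equality depth} $e$ of $\Pi$ is the maximal number of edges on a path that assume a mixed literal $a\ne b$.

\paragraph*{Interpolants and Their Size.}
An interpolant is a shared formula $I$ with $A\models I$ (\emph{inductivity}) and $B\land I\models\bot$ (\emph{contradiction}). Formulae are stored as DAGs with constants in binary, and their size is the length of this representation. The size $|\Pi|$ includes $A$, $B$, and all clauses of the tree.

Interpolants may contain terms $\ite(\varphi,s,t)$ and \emph{bounded divisions} $t\div d$, where $d$ is a positive integer constant or has the form $1+\sum_{i<r}\ite(\varphi_i,2^i,0)$. The value of $t\div d$ is $t/d$ over $\Q$ and $\lfloor t/d\rfloor$ over $\Z$. A finite case distinction reduces both constructs to division by constants. Thus they only make the language of~\cite{chn} more succinct.

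\section{From Proof Trees to Threshold Systems}

In this section we reduce interpolation to a system of monotone constraints, with one variable for each inner node of the tree and one constraint for each leaf.

\subsection{Normal Trees}

A \emph{normal tree} is a decision tree with three kinds of inner nodes. An \emph{$A$-node} branches on an atom over $\symb(A)$ and a \emph{$B$-node} on an atom over $\symb(B)$. A \emph{mixed node} branches on $a\le b$ for a designated $A$-term $a$ and $B$-term $b$, either of which may be shared. The child $v^+$ of a node $v$ assumes the atom, and the child $v^-$ assumes its negation. There are also three kinds of leaves.
\begin{itemize}
\item A \emph{local leaf} names a set of literals assumed at $A$- and $B$-nodes above it. Either these are $A$-literals and inconsistent with $A$, or they are $B$-literals and inconsistent with $B$.
\item A \emph{Farkas leaf} gives integer multipliers for the equations and inequalities assumed above it, non-negative for the inequalities. In the weighted sum all applications cancel and a false inequality remains.
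\item A \emph{congruence leaf} names a shared symbol $f$, $A$-terms $u_1,\dots,u_k$, $B$-terms $w_1,\dots,w_k$, and $\sigma\in\{1,-1\}$ such that
\[u_i\le w_i,\qquad -u_i\le -w_i\quad(1\le i\le k),\qquad \sigma f(\vec u)>\sigma f(\vec w)\]
are assumed at distinct mixed nodes above it.
\end{itemize}

\begin{lemma}[Normalisation]\label{lem:normal}
A normal tree can be computed from $\Pi$ in time $(2^e|\Pi|)^{O(1)}$.
\end{lemma}

\begin{proof}
Replace each branch on a mixed equality $a=b$ by a branch on $a\le b$ whose positive child branches on $-a\le-b$. Both negative children receive a copy of the subtree for $a\ne b$. Every leaf gets at most $2^e$ copies. Conflicts stay unsatisfiable, since $a\ne b$ is replaced by a stronger literal. All inner nodes are now of the required kinds, and input clauses give local leaves.

Consider a theory lemma. Let $\Gamma$ consist of the equations and inequalities of its conflict, viewed as a linear system over $\Q$ whose unknowns are the applications. We can \emph{derive} any inequality $s\le t$ implied by $\Gamma$: branch on it, close the negative child by a Farkas leaf, and continue in the positive child.

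Suppose the conflict has subterms $f(\vec u)$ and $f(\vec w)$ such that $\Gamma$ implies $\vec u=\vec w$ but not $f(\vec u)=f(\vec w)$. Derive $u_i\le w_i$ and $-u_i\le-w_i$ for all $i$. Then branch on $\sigma f(\vec u)\le\sigma f(\vec w)$ for both signs, continue in the positive children, and add the two inequalities to $\Gamma$. If both applications are $A$-terms, the new nodes are declared $A$-nodes and the last two negative children are local leaves. The case of two $B$-terms is symmetric. Otherwise we may assume that $f(\vec u)$ is an $A$-term and $f(\vec w)$ a $B$-term. The new nodes are then declared mixed, and the two children are congruence leaves.

After at most quadratically many steps no such pair is left. Now $\Gamma$ is infeasible or implies $s=t$ for a literal $s\ne t$ of the conflict. Indeed, a non-empty convex set is not covered by finitely many hyperplanes none of which contains it. So otherwise some solution of $\Gamma$ would satisfy all disequalities and would equate two arguments only if $\Gamma$ forces this. Such a solution defines a model of the conflict.

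If $\Gamma$ is infeasible, we finish with a Farkas leaf. Otherwise $s\ne t$ was assumed at an $A$- or $B$-node. We derive $s\le t$ and $t\le s$ at nodes of the same kind and finish with a local leaf. All implications and multipliers are found by linear programming.\qed
\end{proof}

\subsection{Leaf Interpolation}

Every inner node $v$ gets an auxiliary variable $x_v$ ranging over $\D$. A literal $\ell$ assumed at an $A$-node has the projections $\ell\proj A=\ell$ and $\ell\proj B=\top$, and conversely at a $B$-node. At a mixed node we use the purification of~\cite{chn}, with one variable for both polarities:
\begin{align*}
(a\le b)\proj A&:=(a\le x_v) & (a\le b)\proj B&:=(x_v\le b)\\
(a>b)\proj A&:=(x_v\le a) & (a>b)\proj B&:=(x_v>b).
\end{align*}
We attach to each leaf $\lambda$ a formula $I_\lambda$ over shared symbols and auxiliary variables.

For a local leaf that is inconsistent with $A$, it is the negated conjunction of those named literals that are assumed at $B$-nodes. For a local leaf that is inconsistent with $B$, it is the conjunction of those that are assumed at $A$-nodes. In both cases the literals used are shared.

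For a Farkas leaf, $I_\lambda$ is the weighted sum of the $A$-projections, written as an inequality. Adding the weighted sum of the $B$-projections gives the false inequality of the leaf. So every application that survives in $I_\lambda$ also occurs in a $B$-projection and is shared.

For a congruence leaf, $I_\lambda$ depends on a finite set $F$ of shared applications, which we call the \emph{table}. Let $x_i$, $x_i'$, and $x''$ be the variables of the nodes that assume $u_i\le w_i$, $-u_i\le-w_i$, and $\sigma f(\vec u)>\sigma f(\vec w)$. Then
\[
I_\lambda:=\bigwedge_i x_i+x_i'\ge0\;\land\bigwedge_{f(\vec s)\in F}
\Bigl(x''\le\sigma f(\vec s)\lor\bigvee_i(x_i>s_i\lor x_i'>-s_i)\Bigr).
\]
We call this leaf \emph{settled} in a structure if $F$ contains some $f(\vec s)$ such that $\vec s$ and $\vec w$ have the same value.

\subsection{The System of a Normal Tree}

\begin{definition}
A \emph{threshold system} over a totally ordered set $X$ is a binary tree with a variable $x_v\in X$ for every inner node and a predicate $P_\lambda$ for every leaf. The predicate depends only on the variables of the ancestors $v$ of $\lambda$. It stays true when $x_v$ is increased if $\lambda$ is in the subtree of $v^+$, and when $x_v$ is decreased if $\lambda$ is in the subtree of $v^-$. A \emph{solution} satisfies all $P_\lambda$.
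\end{definition}

In a normal tree, we use the variable of an $A$-node to switch off one of its subtrees. Let $P_\lambda$ be the disjunction of $I_\lambda$ with one literal for each $A$-node $v$ above $\lambda$. This literal is $x_v>0$ if $\lambda$ is in the subtree of $v^+$, and $x_v\le0$ otherwise. All variables occur with the required monotonicity. Hence, in every structure, the $P_\lambda$ form a threshold system $\Sigma_F$ over $\D$, which depends only on the interpretation of the shared symbols.

\begin{lemma}[Separation]\label{lem:sep}
In a model of $A$, the system $\Sigma_F$ has a solution. In a model of $B$, for every solution of $\Sigma_F$ there is an unsettled congruence leaf with $(x_1,\dots,x_k)=\vec w$.
\end{lemma}

\begin{proof}
In a model of $A$, put $x_v=a$ at mixed nodes and $x_v=0$ at $B$-nodes. At an $A$-node put $x_v=0$ if its atom holds and $x_v=1$ otherwise. If a literal assumed at an $A$-node above $\lambda$ is false, the corresponding disjunct of $P_\lambda$ is true. Otherwise all $A$-projections above $\lambda$ hold. For local and Farkas leaves this gives $I_\lambda$ by construction. For a congruence leaf we have $x_i=u_i$, $x_i'=-u_i$, and $x''=\sigma f(\vec u)$. The conjunct for $f(\vec s)$ holds by its first disjunct if $\vec s=\vec u$, and by one of the others if not.

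Now take a model of $B$ and a solution, and walk down from the root. At an $A$-node go to $v^+$ if $x_v\le0$ and to $v^-$ otherwise. At any other node take the edge whose $B$-projection holds. At the leaf $\lambda$ that we reach, the additional disjuncts of $P_\lambda$ are false, so $I_\lambda$ holds. All $B$-projections above $\lambda$ hold as well. This is impossible for local and Farkas leaves. For a congruence leaf we get $w_i\le-x_i'\le x_i\le w_i$ and $x''>\sigma f(\vec w)$. Thus $x_i=-x_i'=w_i$, and the conjunct for an entry $f(\vec s)$ with $\vec s=\vec w$ would be false.\qed
\end{proof}

\begin{example}
Take $A\equiv t\le2a\le r$ and $B\equiv r\le2b+1\le t$ from~\cite{chn}, with a branch on $a\le b$. The two Farkas leaves give $t\le2x$ and $2x\le r$. These constraints have an integer solution exactly if $t\le2\lfloor r/2\rfloor$, which is the interpolant found there.
\end{example}

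\section{Solving Threshold Systems}

Let $X=\{0,\dots,2^L-1\}$ with $L\ge1$. A threshold system can be solved by a binary search for the variable of the root, with recursive calls for the subtrees. On a balanced tree this loses a factor of order $L$ on every level.

We avoid this loss by keeping a weight for every value of every variable. A recursive call does not have to decide its subproblem. It may fail, provided that it shifts weight towards every solution of that subproblem. The subproblem may have been posed with wrong values for the ancestors, and then the shift can be harmful. We limit the harm by averaging the new weights with the old ones.

\subsection{Weights and Potential}

Define $W(T)=1$ if the tree $T$ is a leaf. Otherwise name the two subtrees of the root $T'$ and $T''$ such that $W(T')\ge W(T'')$, and put $W(T)=W(T')+2W(T'')$. We call $T'$ \emph{heavy} and $T''$ \emph{light}, and we give the root $v$ the multiplier $\omega_v=W(T'')$.

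Following heavy subtrees from the root of $T$ gives a path $v_1,\dots,v_k$ that ends in a leaf $\lambda$. Let $T_i$ be the light subtree at $v_i$. With $W=W(T)$ and $W_i=W(T_i)$ we have
\begin{equation}\label{eq:W}
W=1+2\sum_{i=1}^kW_i,\qquad W_i\le W/3,\qquad \sum_{v\in T}\omega_v<W.
\end{equation}
Here and below, $v\in T$ ranges over inner nodes. The last inequality follows from the first equation by induction. If $T$ has $n$ leaves, then $W\le n^\alpha$ for $\alpha=\log_2 3$. This also follows by induction, because $(t+1)^\alpha\ge t^\alpha+2$ for $t\ge1$.

A \emph{weighting} $\pi$ of $T$ assigns to each $v\in T$ a positive function $\pi_v$ on $X$ with total weight at most $1$. The \emph{potential} of an assignment $x^*$ is
\[\Phi_T(\pi,x^*)=\sum_{v\in T}\omega_v\log_2\pi_v(x^*_v)\le0.\]
A \emph{median} of a non-empty interval $J\subseteq X$ is an element $m\in J$ such that the parts of $J$ strictly below and strictly above $m$ each carry at most half the weight of $J$.

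\subsection{The Procedure}

The procedure $\textsc{Sweep}(T,\gamma,\pi)$ receives a subtree $T$, a \emph{context} $\gamma$ of values for the variables above $T$, and a weighting of $T$. It either returns a solution of $T$ in the context $\gamma$, or it fails and returns a new weighting. By reversing the order of $X$ for individual variables, we may assume that the heavy subtree of every node $v$ is the one at $v^+$.

The procedure builds a proposal $\tilde\pi$, initially equal to $\pi$, and leaves $\pi$ itself unchanged. For $i=1,\dots,k$ it does the following.
\begin{enumerate}
\item Put $s_i=\lceil2W/W_i\rceil$ and $J=X$. The value $\xi_i$ is undefined.
\item Repeat the following \emph{test} $s_i$ times, stopping early if $J$ is empty. Let $m$ be a median of $J$ under $\pi_{v_i}$. Call \textsc{Sweep} on $T_i$ in the context $(\gamma,\xi_1,\dots,\xi_{i-1},m)$ up to $s_i$ times. The first call gets the restriction of $\pi$ to $T_i$, and each further call gets the weighting returned by its predecessor.
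\begin{itemize}
\item If a call returns a solution, store it for $T_i$, set $\xi_i=m$, and remove all elements $\le m$ from $J$.
\item If all $s_i$ calls fail, overwrite $\tilde\pi$ on $T_i$ with the last weighting returned, and remove all elements $\ge m$ from $J$.
\end{itemize}
\item Set $\tilde\pi_{v_i}$ to $2^{s_i}\pi_{v_i}$ on $J$ and to $0$ elsewhere.
\item If $\xi_i$ is undefined, fail.
\end{enumerate}
Finally, if $P_\lambda(\gamma,\xi_1,\dots,\xi_k)$ holds, it returns the $\xi_i$ together with the solutions last stored for the $T_i$. Otherwise it fails. Whenever it fails, it returns $\pi'=(\pi+\tilde\pi)/2$.

By induction, a returned assignment is a solution. Each test removes at least half the weight of $J$, so $\tilde\pi_{v_i}$ has total weight at most $1$. Hence $\pi'$ is again a weighting.

\begin{lemma}[Progress]\label{lem:progress}
If $\textsc{Sweep}(T,\gamma,\pi)$ fails and returns $\pi'$, then every solution $x^*$ of $T$ in the context $\gamma$ satisfies
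\[\Phi_T(\pi',x^*)\ge\Phi_T(\pi,x^*)+W.\]
\end{lemma}

\begin{proof}
We use induction on $T$. Let $i$ be the first index such that $\xi_i$ is undefined or $\xi_i<x^*_{v_i}$. It exists, since otherwise $P_\lambda(\gamma,\xi_1,\dots,\xi_k)$ would hold by monotonicity and the call would succeed. (In particular, if $T$ is a leaf and the call fails, there is no solution.) We find a set $S$ of nodes with
\begin{equation}\label{eq:gain}
\sum_{v\in S}\omega_v\log_2\frac{\tilde\pi_v(x^*_v)}{\pi_v(x^*_v)}\ge s_iW_i\ge2W.
\end{equation}
Let $J$ be the interval that remains for the index $i$.

\paragraph{Case $x^*_{v_i}\in J$.}
Take $S=\{v_i\}$. The quotient is $2^{s_i}$ and $\omega_{v_i}=W_i$.

\paragraph{Case $x^*_{v_i}\notin J$.}
Every successful test had $m\le\xi_i<x^*_{v_i}$, so $x^*_{v_i}$ was removed by a failed test. The medians of the failed tests decrease. Hence the last failed test had $m\le x^*_{v_i}$. The subtree $T_i$ lies on the negative side of $v_i$ and on the positive side of each $v_j$ with $j<i$, and $\xi_j\ge x^*_{v_j}$ for these $j$. By monotonicity, $x^*$ solves $T_i$ in the context $(\gamma,\xi_1,\dots,\xi_{i-1},m)$. By the induction hypothesis, each of the $s_i$ calls of that test raised $\Phi_{T_i}(\cdot,x^*)$ by at least $W_i$. Take for $S$ the inner nodes of $T_i$.

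\medskip
Now use $\pi'_v\ge\tilde\pi_v/2$ for $v\in S$ and $\pi'_v\ge\pi_v/2$ for $v\notin S$. By \eqref{eq:gain} and \eqref{eq:W}, the potential grows by at least $2W-\sum_{v\in T}\omega_v\ge W$.\qed
\end{proof}

\begin{theorem}[Solving Threshold Systems]\label{thm:solve}
Given a threshold system with $n$ leaves over $\{0,\dots,2^L-1\}$ and an oracle for its predicates, a deterministic algorithm finds a solution or reports that none exists. It makes at most $n^7L$ oracle calls and runs in time polynomial in $n$ and $L$.
\end{theorem}

\begin{proof}
Start with $\pi_v\equiv2^{-L}$ and call \textsc{Sweep} on the whole tree up to $L$ times, passing the weighting on. By \eqref{eq:W}, every assignment initially has potential greater than $-LW$. If a solution existed and all $L$ calls failed, its potential would become positive by Lemma~\ref{lem:progress}. So in that case we can report that there is no solution.

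Let $N(T)$ be the maximal number of calls caused by one call on $T$, including itself. We show $N(T)\le W^4$ by induction. By \eqref{eq:W}, $s_i\le 7W/(3W_i)$, so $s_i^2\le6W^2/W_i^2$. Therefore
\begin{align*}
N(T)\le1+\sum_is_i^2W_i^4&\le1+6W^2\sum_iW_i^2\\
&\le1+2W^3\sum_iW_i=1+W^3(W-1)\le W^4.
\end{align*}
Each call evaluates at most one predicate itself, and $W^4\le n^{4\alpha}\le n^7$.

We store each $\pi_v$ as a step function. Steps arise only at tested medians, and there are no more tests than calls. The values are dyadic fractions in $[0,1]$, and only the averaging increases their denominators. So their length is linear in $L$ plus the number of calls. Hence medians and updates can be computed in polynomial time.\qed
\end{proof}

\section{Linear Rational and Integer Arithmetic}

The variables of $\Sigma_F$ range over all of $\D$, and the shared terms are unbounded. We now restrict the variables to a finite set of candidates, and enumerate this set in increasing order by a small term.

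\subsection{Candidate Values}

Each $P_\lambda$ is a positive Boolean combination of shared formulae and of inequalities $\vec c_j\cdot\vec x\le z_j$, where $\vec c_j$ is an integer vector and $z_j$ is a shared term. Over $\Q$ some of the inequalities may be strict. Let $\vec z=(z_1,\dots,z_m)$ list these terms and the constant $1$. Let $n$ be the number of variables, and let $c\ge1$ bound the absolute values of the entries of the $\vec c_j$. Put
\[\Delta=(n+1)!\,c^{n+1},\qquad H=2(n+1)\Delta^2.\]
A \emph{candidate} is a value $(\vec y\cdot\vec z)\div d$ with $\vec y\in\Z^m$, $\|\vec y\|_1\le H$, and $d\in\{1,\dots,H\}$. Note that $H$ has polynomial length and does not depend on the structure.

\begin{lemma}[Candidates]\label{lem:cand}
If $\Sigma_F$ has a solution in some structure, then it has a solution in that structure whose values are all candidates.
\end{lemma}

\begin{proof}
Consider the inequalities that are true at a given solution. Every point of $\D^n$ that satisfies them solves $\Sigma_F$.

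Over $\Q$, replace each strict inequality by $\vec c_j\cdot\vec x+\delta\le z_j$, add $\delta\le1$, and maximise $\delta$. The maximum is positive and is attained on a minimal face of the polyhedron. A minimal face is the solution set of a subsystem taken with equality, and all subdeterminants are at most $\Delta$ in absolute value. By Cramer's rule the face contains a point whose coordinates have the form $\vec y\cdot\vec z/d$ with $\|\vec y\|_1\le(n+1)\Delta$ and $1\le d\le\Delta$.

Over $\Z$, the rational relaxation contains a point of this form for the same reason. We use the proximity theorem of Cook et al.~\cite{cgst} with objective zero. It states that if $C\vec x\le\vec z$ has an integer solution, where $C$ is an integer matrix with $n$ columns and subdeterminants bounded by $\Delta$, then every rational solution is within $\ell_\infty$-distance $n\Delta$ of an integer solution. The coordinates of that integer solution have the form $\lfloor(\vec y\cdot\vec z+jd)/d\rfloor$ with $|j|\le n\Delta$. They are candidates because $1$ occurs in $\vec z$.\qed
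\end{proof}

\subsection{Enumerating the Candidates}

We distinguish terms, whose values are unbounded, from \emph{binary numbers}, which are given by polynomially many formulae, one for each bit. A function is \emph{expressible} if a DAG for it can be constructed in polynomial time. Every polynomial-time computation on binary numbers is expressible, by the usual translation into Boolean circuits. Sums, comparisons, and maxima of terms are expressible. So is the product of a term and a binary number, by doubling, adding, and $\ite$.

\begin{lemma}[Monotone Enumeration]\label{lem:enum}
There are $L=(m\log H)^{O(1)}$ and an expressible function $\val(\vec z,t)\in\D$ of the terms $\vec z$ and a binary number $0\le t<2^L$ with the following property. For every value of $\vec z$, the map $t\mapsto\val(\vec z,t)$ is non-decreasing and its range contains all candidates. The only division in $\val$ is its outermost operation.
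\end{lemma}

\begin{proof}
Put $\varepsilon=1/(4H^5)$. We first decompose $\vec z$ in the manner of~\cite{ft}.

\paragraph{Decomposition.}
Given $\vec g\in\Q^m$, the algorithm of Lenstra, Lenstra, and Lov\'asz~\cite{lll} finds in polynomial time $\vec p\in\Z^m$ and an integer $q$ with
\[1\le q\le Q:=2^{m^2}(2/\varepsilon)^m,\qquad\|q\vec g-\vec p\|_\infty\le\varepsilon/2.\]
Start with $\vec r_1=\vec z$. For $i=1,\dots,m$, let $\mu_i=\|\vec r_i\|_\infty$. If $\mu_i=0$, put $q_i=1$ and $\vec p_i=\vec 0$. Otherwise round $\vec r_i/\mu_i$ down to a vector $\vec g$ of multiples of $1/K$, where $K=2Q/\varepsilon$. The numerators of $\vec g$ are found as binary numbers by binary search, comparing multiples of $\mu_i$ with the entries of $K\vec r_i$. Applying the algorithm to $\vec g$ gives binary numbers $\vec p_i,q_i$ with $\|q_i\vec r_i/\mu_i-\vec p_i\|_\infty\le\varepsilon$. In both cases put
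\[\vec r_{i+1}=q_i\vec r_i-\mu_i\vec p_i.\]
All of this is expressible without division.

We have $\mu_{i+1}\le\varepsilon\mu_i$ and $\|\vec p_i\|_\infty\le q_i$. An entry of $\vec r_i$ that equals $0$ or $\pm\mu_i$ becomes $0$ in $\vec r_{i+1}$, because $\vec p_i$ is integral and $\varepsilon<1$. So the support shrinks until it is empty, and $\vec r_{m+1}=\vec 0$. With $\nu_i=\mu_i/(q_1\cdots q_i)\ge0$ we obtain
\begin{equation}\label{eq:ft}
\vec z=\sum_{i=1}^m\nu_i\vec p_i,\qquad q_j\nu_j\le\varepsilon^{j-i}\nu_i\quad\text{for }j>i.
\end{equation}

\paragraph{Digits.}
For $j\in\Z$, let $\rho(j)$ be a fraction of least denominator in the interval $[j/H^2,(j+1)/H^2)$. It is computable in polynomial time by continued fractions. Its denominator is at most $H^2$, so $\rho(j+1)-\rho(j)\ge H^{-4}$. Distinct fractions with denominators at most $H$ differ by at least $H^{-2}$. Hence every such fraction is a value of $\rho$.

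For a tuple $\vec j$ of integers with $|j_i|\le H^3q_i$, we have $|\rho(j_i)|\le Hq_i$. Define
\[V(\vec j)=\sum_{i=1}^m\rho(j_i)\nu_i.\]
By \eqref{eq:ft}, $\vec y\cdot\vec z/d=\sum_i(\vec y\cdot\vec p_i/d)\,\nu_i$. If $\|\vec y\|_1\le H$ and $1\le d\le H$, the $i$-th coefficient has denominator at most $H$ and absolute value at most $Hq_i$. So $\vec y\cdot\vec z/d$ is a value of $V$.

\paragraph{Monotonicity.}
Let two tuples first differ at position $i$, with $j_i<j_i'$. By \eqref{eq:ft},
\[V(\vec j')-V(\vec j)\ge H^{-4}\nu_i-\sum_{l>i}2Hq_l\nu_l\ge(H^{-4}-4H\varepsilon)\nu_i=0.\]
Thus $V$ is non-decreasing in the lexicographic order. Choose $L$ minimal with $2^L\ge(2H^3Q+1)^m$. Let $\vec j(t)$ be the tuple with index $t$ in this order, counting from $0$, or the last tuple if $t$ is too large. It is computed by mixed-radix conversion. Clearing denominators writes $V(\vec j(t))$ as $u/d$ with an expressible term $u$ and a positive binary number $d$. Put $\val(\vec z,t)=u\div d$. Over $\Z$, rounding down preserves monotonicity.\qed
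\end{proof}

\begin{lemma}\label{lem:express}
In time polynomial in the size of the normal tree and the number of entries of $F$, we can construct a shared formula $S_F$ and shared terms $\xi_v$ with the following property. In every structure, $S_F$ holds if and only if $\Sigma_F$ has a solution, and in that case the $\xi_v$ form a solution. The entries of $F$ are referenced and not copied.
\end{lemma}

\begin{proof}
Substitute $x_v=\val(\vec z,t_v)$. By Lemma~\ref{lem:enum} this gives a threshold system over $\{0,\dots,2^L-1\}$. By Lemma~\ref{lem:cand} it is solvable exactly if $\Sigma_F$ is. Unroll the algorithm of Theorem~\ref{thm:solve} into a Boolean circuit with oracle gates. Replace each oracle gate by a DAG that computes the values $\val(\vec z,t_v)$, evaluates all $P_\lambda$, and selects the requested one. The success bit is $S_F$. Applying $\val$ to the returned numbers, taken to be $0$ on failure, gives the $\xi_v$.\qed
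\end{proof}

\section{The Combined Theory}

If there are no congruence leaves, $S_\emptyset$ is an interpolant by Lemma~\ref{lem:sep}. In general, the interpolant must also find the arguments at which the shared functions matter.

\subsection{Uninterpreted Functions}

Let $\kappa$ be the number of congruence leaves and put $F_0=\emptyset$. For $r=0,\dots,\kappa$, apply Lemma~\ref{lem:express} to $F_r$. Obtain $F_{r+1}$ from $F_r$ by adding, for each congruence leaf, the application of its symbol $f$ to the terms just constructed for its variables $x_1,\dots,x_k$. We define
\[I:=S_{F_0}\land\dots\land S_{F_\kappa}.\]

\begin{theorem}[Polynomial Interpolation]\label{thm:main}
Let $\Pi$ be a proof tree of equality depth $e$ for $A\land B$ in the theory of uninterpreted functions combined with linear arithmetic over $\Q$ or $\Z$. A quantifier-free interpolant with $\ite$-terms and bounded division can be computed in time $(2^e|\Pi|)^{O(1)}$. Over $\Q$, no division is needed if there are no function symbols of positive arity.
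\end{theorem}

\begin{proof}
We take the formula $I$ for the normal tree of Lemma~\ref{lem:normal}. It is shared by construction. Each table used has at most $\kappa^2$ entries, so every round adds polynomially many nodes to the DAG.

\paragraph{Inductivity.}
In a model of $A$, every $\Sigma_{F_r}$ is solvable by Lemma~\ref{lem:sep}. Hence $I$ holds.

\paragraph{Contradiction.}
Suppose a structure satisfies $B$ and $I$. Then every round produces a solution. By Lemma~\ref{lem:sep}, round $r$ finds the value of $\vec w$ for a congruence leaf that is not settled by $F_r$. This leaf is settled by all later tables. The $\kappa+1$ rounds therefore settle $\kappa+1$ different leaves, which is impossible.

\paragraph{Division.}
Without function symbols of positive arity we have $\kappa=0$, so the values of $\val$ occur only in the linear inequalities of the $P_\lambda$. Over $\Q$ we multiply each inequality by the product of the divisors in it, which is a positive binary number.\qed
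\end{proof}

The bound is polynomial whenever $e=O(\log|\Pi|)$. This holds if all mixed pivots are inequalities. It also holds if, at each mixed equality pivot, the premise containing $a=b$ has the smaller subproof.

\subsection{Predicates and Uninterpreted Sorts}\label{sec:sorts}

Theorem~\ref{thm:main} extends to many-sorted input. We replace an atom $p(\vec t)$ by $f_p(\vec t)>0$ for a new symbol $f_p$. In the interpolant we replace $f_p(\vec t)$ by $\ite(p(\vec t),1,0)$. This also covers Boolean variables.

Uninterpreted sorts are first identified with $\D$, which keeps the proof valid. We then translate the resulting interpolant $I$ bottom-up into a well-sorted formula $I'$. The translation maintains a list of terms of uninterpreted sort, each with a numeric \emph{code}. At an application of $f$, every argument that should have an uninterpreted sort is looked up among the codes of that sort. If a lookup fails, the value of the application is $0$. Otherwise $f$ is applied to the terms found and to its numeric arguments. A result of uninterpreted sort is added to the list and represented by its code. This is the code of an equal listed term if there is one, and otherwise a positive number larger than all numbers computed so far. With $\ite$-terms, these steps have polynomial size.

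Take a model of $A$. Extend the coding injectively, by still larger numbers, to the values of the finitely many subterms of $A$ of uninterpreted sort. Transport all functions to $\D$ along the coding, with value $0$ wherever this leaves them undefined. The new structure satisfies the one-sorted version of $A$. A number whose lookup failed never becomes a code of that sort later. So $I$ has the same value in the new structure as $I'$ has in the old one, and $A\models I'$. The same argument for models of $B$ gives $B\land I'\models\bot$.

\subsection{Consequences}

Clauses without mixed literals may be reused at no extra cost.

\begin{corollary}
Theorem~\ref{thm:main} also holds for resolution DAGs in which every clause that is used more than once contains no mixed literal.
\end{corollary}

\begin{proof}
Cut the DAG into trees at the reused clauses. Split the root clause $C$ of each tree as $C^A\lor C^B$, into $A$-literals and $B$-literals. In topological order we construct shared formulae $I_C$ with $A\models C^A\lor I_C$ and $B\models C^B\lor\lnot I_C$. Suppose the tree for $C$ uses the earlier clauses $C_j$. With fresh Boolean variables $p_j$, it extends to a proof tree for
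\[A\land\lnot C^A\land\bigwedge_j(C_j^A\lor p_j)\qquad\text{and}\qquad B\land\lnot C^B\land\bigwedge_j(C_j^B\lor\lnot p_j).\]
Apply Theorem~\ref{thm:main} and substitute $I_{C_j}$ for $p_j$. The result has the properties required of $I_C$. The $I_{C_j}$ are not copied, so the sizes add up. For the empty clause we obtain an interpolant.\qed
\end{proof}

A Stabbing Planes refutation of a system of integer linear inequalities is a decision tree that branches on arbitrary integer linear inequalities. At each leaf, the system and the assumed inequalities together have no rational solution.

\begin{corollary}[Feasible Interpolation for Stabbing Planes]
Given a Stabbing Planes refutation of $A(\vec a,\vec z)\land B(\vec b,\vec z)$ and an integer value for $\vec z$, one can name in polynomial time one of the two systems that has no integer solution for this value. If the systems bound all variables to $[0,1]$, this can be done by a Boolean circuit in $\vec z$ of size polynomial in the number of leaves and the size of the systems.
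\end{corollary}

\begin{proof}
After branching on the input inequalities, the refutation is a proof tree with $e=0$. Evaluate the interpolant of Theorem~\ref{thm:main}, and name $B$ if it is true and $A$ otherwise. Each node of the DAG increases the length of the values by at most one plus the length of its constant. So the evaluation takes polynomial time.

For the second claim we use a theorem of Dadush and Tiwari~\cite{dt}, in the form stated in~\cite{gp}. A refutation of a polytope in the $n$-dimensional $\ell_1$-ball of radius $R$ can be replaced by one with at most $4n+5$ times as many leaves whose coefficients are bounded by $(10nR)^{(n+2)^2}$. Take $R=n$ and translate the evaluation into a circuit.\qed
\end{proof}

\section{Examples with Large Interpolants}

We now show that Theorem~\ref{thm:main} needs both extensions of the language. In each example, every value of the shared symbols extends to a model of exactly one of $A$ and $B$. So the interpolant is unique up to equivalence, and the bounds hold for every interpolation method.

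\begin{theorem}[Lower Bounds]\label{thm:lower}
For $n\ge2$ there are interpolation problems that have proof trees of size $n^{O(1)}$ with $e=0$ and the following properties.
\begin{enumerate}
\item Over $\Q$: every quantifier-free interpolant without $\ite$-terms has at least $2^n$ different atoms.
\item Over $\Z$: every quantifier-free interpolant in which all divisors are constants has size at least $2^n$, even if it uses $\ite$-terms.
\end{enumerate}
\end{theorem}

\begin{proof}[for $\Q$]
Let
\begin{align*}
A&\equiv\bigwedge_{i=1}^n(z_i\le a_i\land-z_i\le a_i)\land\sum_ia_i\le1,\\
B&\equiv\bigwedge_{i=1}^n(b_i\le z_i\lor b_i\le-z_i)\land\sum_ib_i>1.
\end{align*}
Branch on $b_i\le a_i$ for $i=1,\dots,n$, always continuing in the positive child. Each negative child is closed with a constant number of nodes. The last positive child contradicts the two sums.

Every interpolant is equivalent to $\sum_i|z_i|\le1$. The $2^n$ facets of this polytope span different hyperplanes. Without $\ite$-terms all atoms are linear. If one of these hyperplanes belonged to no atom, the interpolant would be constant near a generic point of that facet, which is false.\qed
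\end{proof}

\begin{proof}[for $\Z$]
The shared symbols are an integer $z$ and Booleans $p_1,\dots,p_n$. Let $c=2^n+\sum_i2^{n-i}p_i$. The formula
\[M(\vec a)\equiv\bigwedge_{i=1}^n(\lnot p_i\lor a_i=2a_{i-1}+a_0)\land(p_i\lor a_i=2a_{i-1})\]
defines $a_1,\dots,a_n$ from $a_0$ so that $a_n=c\,a_0$. Put
\[A\equiv M(\vec a)\land z=a_n,\qquad B\equiv M(\vec b)\land M(\vec b')\land b_0'=b_0+1\land b_n<z<b_n'.\]
Branch on $a_0\le b_0$. In the positive child, branch on $a_i\le b_i$ for $i=1,\dots,n$. Each negative child is closed with a constant number of nodes, using $p_i$ and the defining equations. Finally $a_n\le b_n$ contradicts $b_n<z=a_n$. If $a_0>b_0$, then $b_0'\le a_0$, and we proceed in the same way with $b_i'\le a_i$.

Every interpolant states that $c$ divides $z$. Order the nodes of such a DAG topologically, and let $P$ be the product of the divisors of all division nodes. Fix $p_1,\dots,p_n$ and put $z=Pt$. We claim that for all large integers $t$, every formula node is constant and every term node equals $\alpha t+\beta$. Here $\alpha,\beta\in\Z$, and $\alpha$ is divisible by the product of the divisors of all later nodes. This holds for $z$ and for constants, and linear operations preserve it. A comparison of two such terms is eventually constant, so an $\ite$-term eventually equals one of its branches. At a division node with divisor $k$, the number $k$ divides $\alpha$, and $\lfloor(\alpha t+\beta)/k\rfloor=(\alpha/k)t+\lfloor\beta/k\rfloor$. This proves the claim.

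The interpolant is true whenever $c$ divides $t$. So it is true for all large $t$, and $c$ divides $P$. This holds for all $c$ with $2^n\le c<2^{n+1}$, and every positive integer below $2^{n+1}$ divides such a $c$. Since $\mathrm{lcm}(1,\dots,N)\ge2^N$ for $N\ge7$~\cite{nair}, we get $\log_2P\ge2^{n+1}-1$. The divisors alone therefore take at least $2^n$ bits.\qed
\end{proof}

\section{Conclusion and Future Work}

Resolution steps on mixed inequalities can be interpolated at polynomial cost, whatever the shape of the proof tree. The proof rests on a reweighting algorithm for threshold systems and on a monotone enumeration of their candidate values. The result concerns worst-case complexity. The polynomial has high degree, and we have not implemented the method.

Two restrictions remain. We could not remove the factor $2^e$ for mixed equalities, and we do not allow clauses with mixed literals to be reused. We expect both problems to be difficult. One mixed equality can encode a system of parity constraints, and one mixed inequality can encode a conjunction of two literals. This points to feasible interpolation for resolution over parities and for Res(2), neither of which is known to hold~\cite{papamakarios}. It is also open whether Stabbing Planes proofs yield \emph{monotone} real circuits of polynomial size.

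\begin{thebibliography}{99}

\bibitem{sp} P.~Beame, N.~Fleming, R.~Impagliazzo, A.~Kolokolova, D.~Pankratov, T.~Pitassi, and R.~Robere. Stabbing planes. In \emph{ITCS}, 2018. arXiv:1710.03219.

\bibitem{bi} M.~Blum and R.~Impagliazzo. Generic oracles and oracle classes. In \emph{FOCS}, 1987.

\bibitem{mixing} O.~Bousquet and M.~K. Warmuth. Tracking a small set of experts by mixing past posteriors. \emph{J. Mach. Learn. Res.}, 3, 2002.

\bibitem{brillout} A.~Brillout, D.~Kroening, P.~R\"ummer, and T.~Wahl. An interpolating sequent calculus for quantifier-free Presburger arithmetic. In \emph{IJCAR}, 2010.

\bibitem{tarski} X.~Chen, R.~Gao, Y.~Li, A.~Rubinstein, and M.~Yannakakis. Tarski fixed points in quasi-FPT queries. arXiv:2610.07055, 2026.

\bibitem{tree} J.~Christ and J.~Hoenicke. Proof tree preserving tree interpolation. \emph{J. Autom. Reasoning}, 57(1), 2016.

\bibitem{chn} J.~Christ, J.~Hoenicke, and A.~Nutz. Proof tree preserving interpolation. In \emph{TACAS}, 2013. Extended version: arXiv:1705.05309, 2017.

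\bibitem{clarkson} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42(2), 1995.

\bibitem{cgst} W.~Cook, A.~M.~H. Gerards, A.~Schrijver, and \'E.~Tardos. Sensitivity theorems in integer linear programming. \emph{Math. Program.}, 34, 1986.

\bibitem{dt} D.~Dadush and S.~Tiwari. On the complexity of branching proofs. In \emph{CCC}, 2020.

\bibitem{fps} N.~Fischer, A.~Polak, and J.~Schmidt. 3SUM is really hard: A real-to-integer reduction. arXiv:2610.10153, 2026.

\bibitem{fleming} N.~Fleming, M.~G\"o\"os, R.~Impagliazzo, T.~Pitassi, R.~Robere, L.-Y. Tan, and A.~Wigderson. On the power and limitations of branch and cut. \emph{Theory of Computing}, 22(2), 2026.

\bibitem{ft} A.~Frank and \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7(1), 1987.

\bibitem{gp} M.~Gl\"aser and M.~E. Pfetsch. Sub-exponential lower bounds for branch-and-bound with general disjunctions via interpolation. In \emph{SODA}, 2024. arXiv:2308.04320.

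\bibitem{griggio} A.~Griggio, T.~T.~H. Le, and R.~Sebastiani. Efficient interpolant generation in satisfiability modulo linear integer arithmetic. \emph{Log. Methods Comput. Sci.}, 8(3), 2012.

\bibitem{haase} C.~Haase, S.~N. Krishna, K.~Madnani, O.~S. Mishra, and G.~Zetzsche. An efficient quantifier elimination procedure for Presburger arithmetic. arXiv:2405.01183, 2024.

\bibitem{arrays} J.~Hoenicke and T.~Schindler. Efficient interpolation for the theory of arrays. In \emph{IJCAR}, 2018.

\bibitem{krajicek} J.~Kraj\'{\i}\v{c}ek. Discretely ordered modules as a first-order extension of the cutting planes proof system. \emph{J. Symb. Log.}, 63(4), 1998.

\bibitem{klr} D.~Kroening, J.~Leroux, and P.~R\"ummer. Interpolating quantifier-free Presburger arithmetic. In \emph{LPAR}, 2010.

\bibitem{lll} A.~K. Lenstra, H.~W. Lenstra, and L.~Lov\'asz. Factoring polynomials with rational coefficients. \emph{Math. Ann.}, 261, 1982.

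\bibitem{mcmillan} K.~L. McMillan. An interpolating theorem prover. In \emph{TACAS}, 2004.

\bibitem{nair} M.~Nair. On Chebyshev-type inequalities for primes. \emph{Amer. Math. Monthly}, 89(2), 1982.

\bibitem{no} G.~Nelson and D.~C. Oppen. Simplification by cooperating decision procedures. \emph{ACM Trans. Program. Lang. Syst.}, 1(2), 1979.

\bibitem{papamakarios} T.~Papamakarios. Feasible disjunction for random resolution. arXiv:2609.10602, 2026.

\bibitem{pudlak} P.~Pudl\'ak. Lower bounds for resolution and cutting plane proofs and monotone computations. \emph{J. Symb. Log.}, 62(3), 1997.

\bibitem{survey} P.~R\"ummer. Craig interpolation in program verification. arXiv:2602.08532, 2026.

\end{thebibliography}
\end{document}
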